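\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\rda}{\rho_{\mathrm{DA}}}
\newcommand{\rpx}{\rho_{\mathrm{PX}}}
\newcommand{\Kda}{K_{\mathrm{DA}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{Exact High-Dimensional Convergence Rates of MCMC Algorithms for
Bayesian Multivariate Linear Regression with Student's $t$ Errors}
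\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The posterior distribution in multivariate linear regression with Student's $t$ errors is usually explored with a data augmentation (DA) algorithm or with its Haar PX-DA variant. Existing theory gives conditions for geometric ergodicity, but it does not say how fast either chain converges on a large data set, or how much parameter expansion gains. This paper answers both questions when the response is high-dimensional. Fix any number $\nu>0$ of degrees of freedom and use the independence Jeffreys prior. Let the dimension $d$ of the response grow with the sample size $n$, up to any fixed fraction of $n$. The number of covariates may grow too, subject to a leverage condition. For data with errors from a scale mixture of normals, which need not be the fitted one, we prove that the $L^2$ convergence rate of the Haar PX-DA chain is $d/n+o(1)$, while that of the DA chain is $1-(\nu+o(1))/d$. Thus one extra univariate draw per iteration multiplies the spectral gap by a factor asymptotic to $(1-d/n)\,d/\nu$. If the errors have finite variance, then the Haar PX-DA chain started from least squares mixes in total variation in $O(\log n)$ iterations. The proof uses reversibility to reduce the calculation of the operator norm to a study of the approximate fixed points of a reweighting map.
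\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that $d$-dimensional responses are modelled as
\begin{equation}
\label{eq:model}
Y_i=\beta^Tx_i+\Sigma^{1/2}G_i/\sqrt{Z_i},\qquad i=1,\dots,n .
\end{equation}
The covariates $x_i\in\mathbb R^p$ are known, and the parameter $\theta=(\beta,\Sigma)$ consists of a $p\times d$ matrix and a positive definite $d\times d$ matrix. The variables $G_i\sim \mathrm N_d(0,I)$ and $Z_i\sim\chi^2_\nu/\nu$ are all independent, so the errors are multivariate Student's $t$ with $\nu$ degrees of freedom. We fix $\nu>0$ and use the independence Jeffreys prior, whose density is $(\det\Sigma)^{-(d+1)/2}$. Collect the covariates and the observed responses in the rows of $X$ and $y$, and put $\Lambda=(X:y)$. If $X$ has rank $p$ and $n\ge p+d$, then the posterior is proper for almost every $y$ \citep[Theorem 1]{FS99}.

Write $D_z$ for the diagonal matrix with diagonal $z$, and $\bar z$ for the average of the entries of $z$. For $z\in(0,\infty)^n$, let
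\[
\Omega=(X^TD_zX)^{-1},\qquad \mu=\Omega X^TD_zy,\qquad S=(y-X\mu)^TD_z(y-X\mu).
\]
Also let $r_i=(y_i-\beta^Tx_i)^T\Sigma^{-1}(y_i-\beta^Tx_i)$. The Haar PX-DA algorithm of \citet{RH10} updates $\theta$ as follows.

\medskip\hrule\medskip
\noindent One iteration of the Haar PX-DA algorithm:
\begin{enumerate}
\item Draw $z_i\sim\chi^2_{\nu+d}/(\nu+r_i)$ independently for $i=1,\dots,n$.
\item Draw $V\sim\chi^2_{n\nu}/(n\nu)$ and replace $z$ by $Vz/\bar z$.
\item Draw $\Sigma^{-1}$ from the Wishart distribution $\mathrm W_d(n-p,S^{-1})$.
\item Draw $\beta$ from the matrix normal distribution $\mathrm N_{p,d}(\mu,\Omega,\Sigma)$.
\end{enumerate}
\hrule\medskip

\noindent Omitting step 2 gives the DA algorithm \citep{Liu96}. Both chains are reversible with respect to the posterior. Let $\rpx$ and $\rda$ be the norms of their Markov operators on the square integrable functions with posterior mean zero. These are the exact geometric rates of convergence in $L^2$, and $1-\rpx$ and $1-\rda$ are the spectral gaps.

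\citet{HJKQ} studied these algorithms for general mixing densities and a family of priors. In the present setting their theorem gives geometric ergodicity when $\nu>n-p+2$. It gives no numerical information about the rates, and for fixed $\nu$ it ceases to apply as $n-p$ grows. They also point to empirical evidence that Haar PX-DA can be much faster than DA, although the general comparison theory says only that $\rpx\le\rda$. Our aim is to find both rates.

We let $n\to\infty$, with $d$, $p$ and $X$ depending on $n$. The design is nonrandom and has rank $p\ge1$. Let $\ell=\max_i x_i^T(X^TX)^{-1}x_i$ be its largest leverage. We make two assumptions.
\begin{enumerate}
\item[$(A1)$] The data come from \eqref{eq:model}, with an arbitrary value of $\theta$ for each $n$, except that the $Z_i$ are replaced by iid variables $z_i^*$ from any fixed distribution on $(0,\infty)$ such that $\E e^{az_1^*}<\infty$ for some $a>0$.
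\item[$(A2)$] $\limsup d/n<1$ and $n\ell\log^4n=o(d)$.
\end{enumerate}
Under $(A1)$ the true errors may be normal, contaminated normal, slash, or Student's $t$ with any degrees of freedom. For a balanced design, meaning one with $\ell=O(p/n)$, the second part of $(A2)$ says that $p\log^4n=o(d)$. Thus $d$ may range from a power of $\log n$ to a fixed fraction of $n$, and $p$ may be within a logarithmic factor of $d$.

\begin{theorem}
\label{thm:main}
Fix $\nu>0$ and assume $(A1)$ and $(A2)$. Then, in probability,
\[
\rpx-\frac dn\longrightarrow0\qquad\text{and}\qquad d\,(1-\rda)\longrightarrow\nu .
\]
\end{theorem}

The theorem concerns the operator norms on the whole state space, with no low-probability region removed. The limiting Haar PX-DA rate does not depend on $\nu$, on the design, or on the true tails. It tends to zero when $d=o(n)$, even though the DA rate tends to one. The ratio of the two spectral gaps is asymptotic to $(1-d/n)\,d/\nu$.

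The second result bounds the burn-in. To start the Haar PX-DA algorithm \emph{from the weights} $z^{(0)}$ means to enter the first iteration at step 2 with $z=z^{(0)}$. Equal weights correspond to ordinary least squares.

\begin{theorem}
\label{thm:mix}
Fix $\nu>0$ and $k>0$, and assume $(A1)$ and $(A2)$. Suppose that either
\begin{enumerate}
\item[(a)] $\E(1/z_1^*)<\infty$, that is, the true errors have finite variance, and $z^{(0)}=(1,\dots,1)^T$; or
\item[(b)] $X$ is a column of ones, $\nu\ge1$, $\E (z_1^*)^{-a}<\infty$ for some $a>0$, and $\max z^{(0)}\le n^k\min z^{(0)}$.
\end{enumerate}
Then there is a constant $C$ such that, with probability tending to one, the Haar PX-DA chain started from $z^{(0)}$ is within total variation distance $n^{-k}$ of the posterior after any $m\ge C\log n$ iterations. In case (b) this holds simultaneously for all the permitted $z^{(0)}$.
\end{theorem}

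Theorem~\ref{thm:main} also determines the worst-case Monte Carlo error. A reversible chain with norm $\rho<1$ is geometrically ergodic from almost every point, and it satisfies a central limit theorem for every square integrable function \citep{RR97}. If its operator is positive, as ours are, the spectral theorem shows that the supremum of the asymptotic variance over functions of unit variance is $(1+\rho)/(1-\rho)$.

\begin{corollary}
Under the conditions of Theorem~\ref{thm:main}, both chains are geometrically ergodic with probability tending to one. The supremum of the asymptotic variance over functions with unit posterior variance is $(n+d)/(n-d)+o_P(1)$ for Haar PX-DA, and $(2+o_P(1))\,d/\nu$ for DA.
\end{corollary}

Earlier work on these samplers treats one data set at a time. Besides \citet{RH10} and \citet{HJKQ}, it includes the trace-class results of \citet{QH18} and the extension to incomplete data of \citet{LQJ}. \citet{Ham24} proved uniform ergodicity under a conjugate proper prior. For the Jeffreys prior he gave a data-dependent condition for geometric ergodicity that does not tie $\nu$ to $n$, although it forces $\nu$ to grow with $d$. \citet{Ham26} proved that another parameter-expanded chain is trace-class, under a condition that requires $\nu>d$ for our prior. We know of no earlier determination of either rate as the dimension grows. Bounds on high-dimensional convergence are available for other models, notably probit and logistic regression \citep{QH19,LZ24,AZ25}.

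The rescaling in step 2 originates in the modified EM algorithm of \citet{KTV94}, whose local rate in fixed dimension was studied by \citet{ACK95} and \citet{MvD97}. The stochastic versions and their comparison theory are due to \citet{LW99}, \citet{MvD99} and \citet{HM08}. Our reweighting map is also close to the iteration of \citet{Tyler87}. \citet{ZCS16} showed that Tyler's weights concentrate in high dimensions, which suggests looking for the posterior near $z^*$. \citet{FM20} and \citet{LR25} proved linear convergence of Tyler's deterministic iteration, the latter when $n$ exceeds a sufficiently large multiple of $d$.

We combine a local analysis with a drift argument, as in \citet{BBCG08}. Restricting a high-dimensional chain to a large set is also an established idea \citep{Atch21,YR23}. To obtain the true operator norm, however, we must control the rest of the state space. We cover it by polynomially many regions, each of which has its own simple drift function, and add the resulting bounds. The argument uses the gamma form of the fitted mixing density, and it does not cover bounded $d$ or $p\ge d$.

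Section~\ref{sec:latent} describes the chains of latent variables and proves bounds that hold for every data set. Section~\ref{sec:drift} contains the localization and drift arguments. Theorems~\ref{thm:main} and~\ref{thm:mix} are proved in Sections~\ref{sec:proof} and~\ref{sec:mix}. The Appendix contains the estimates for random projections.

\section{The latent data and the two Markov chains}
\label{sec:latent}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\circ$ for the entrywise product. Functions of vectors and inequalities between vectors are entrywise. In this section the data are arbitrary, provided that $\Lambda$ has rank $p+d$ and the posterior is proper. Put
\[
N=n-p,\qquad \gamma=d/N .
\]

Let $\pi$ denote the joint posterior of $(\theta,z)$, as well as its marginals. Its density is proportional to
\[
(\det\Sigma)^{-(n+d+1)/2}\prod_{i=1}^n z_i^{(\nu+d)/2-1}e^{-z_i(\nu+r_i)/2}.
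\]
Integrating out $\theta$ leaves $\prod_i z_i^{\nu/2-1}e^{-\nu z_i/2}$ times $(\det D_z\det\Omega)^{d/2}(\det S)^{-N/2}$. The second factor is homogeneous of degree zero in $z$. Hence, under $\pi$, the scale $V=\bar z$ has the law $\chi^2_{n\nu}/(n\nu)$ and is independent of the normalized weights $u=z/\bar z$.

It follows that DA is the two-variable Gibbs sampler for $(\theta,z)$, and Haar PX-DA is the one for $(\theta,u)$. Let $\Kda$ be the Markov operator of the $z$-chain in the first sampler, and let $K$ be that of the $u$-chain in the second. Both are positive self-adjoint contractions, and $K=\Pi\Kda\Pi$, where $\Pi$ is conditional expectation given $u$. The two marginal chains of a two-variable Gibbs sampler have the same norm, which is the squared maximal correlation of the two variables \citep{LWK94}. So $\Kda$ and $K$ have norms $\rda$ and $\rpx$ on centered functions.

Let $H$ and $P$ be the orthogonal projections onto the column spaces of $D_z^{1/2}X$ and $D_z^{1/2}\Lambda$, and let $R=P-H$. They depend on $z$ only through $u$. Define
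\[
\phi_i=H_{ii}+\frac{R_{ii}}{\gamma},\qquad \tau_i=\frac{\nu u_i+d\phi_i}{\nu+d},
\]
and note that $\bar\phi=\bar\tau=1$. With $s_i=z_ir_i$, a step of $\Kda$ from $z=Vu$ is
\begin{equation}
\label{eq:step}
z_i'=z_i\,\frac{\chi_i}{\nu Vu_i+s_i},
\end{equation}
where the $\chi_i$ are fresh independent $\chi^2_{\nu+d}$ variables. A step of $K$ draws a fresh $V$, applies \eqref{eq:step}, and normalizes the result. Call a step of $K$ \emph{$x$-quiet} if each of $V$, $\chi_1,\dots,\chi_n$, $s_1,\dots,s_n$ lies between $1-x$ and $1+x$ times its mean.

An \emph{adapted basis} at $z$ is a matrix $L$ whose columns form an orthonormal basis of the range of $P$, the first $p$ of them spanning the range of $H$. Its $i$th row is $L_i^T$.

\begin{lemma}
\label{lem:noise}
Let $\Xi$ be a $p\times d$ standard normal matrix, let $W\sim\mathrm W_d(N,I)$ be independent of it, and put $\Upsilon=(\Xi^T:W^{1/2})^T$.
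\begin{enumerate}
\item[(a)] Given $z$, the vector $s$ has the law of $(|\Upsilon^TL_i|^2)_{i\le n}$, for any adapted basis $L$. In particular, $\E s_i=d\phi_i$ and $\sum_is_i\sim\chi^2_{nd}$.
\item[(b)] For symmetric $M$, we have $\Var\tr(M\Upsilon\Upsilon^T)\le2N\|M\|_F^2$. Also $\Cov(s)\preceq4dD_\phi$ and $\Var s_i\ge2d\gamma\phi_i^2$.
\item[(c)] For every $u$ and $x\in(0,1]$, a step of $K$ from $u$ fails to be $x$-quiet with probability at most $Cne^{-cdx^2}$, where $c,C>0$ depend only on $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $s_i$ are the squared row norms of $D_z^{1/2}(y-X\beta)\Sigma^{-1/2}$. This matrix equals $A\Xi+BS^{1/2}\Sigma^{-1/2}$, where $A=D_z^{1/2}X\Omega^{1/2}$, $B=D_z^{1/2}(y-X\mu)S^{-1/2}$, and $\Xi$ is standard normal and independent of $\Sigma$. Now $(A:B)$ is an adapted basis, and $W=S^{1/2}\Sigma^{-1}S^{1/2}\sim\mathrm W_d(N,I)$. Right multiplication by an orthogonal matrix depending on $\Sigma$ turns $S^{1/2}\Sigma^{-1/2}$ into $W^{1/2}$ and preserves row norms. Part (a) follows from the orthogonal invariance of $\Xi$ and $W$.

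Partition $M$ into blocks of sizes $p$ and $d$. The three terms in
\[
\tr(M\Upsilon\Upsilon^T)=\tr(M_{11}\Xi\Xi^T)+2\tr(M_{12}W^{1/2}\Xi^T)+\tr(M_{22}W)
\]
are uncorrelated, with variances $2d\|M_{11}\|_F^2$, $4N\|M_{12}\|_F^2$ and $2N\|M_{22}\|_F^2$. This gives the first claim in (b). Taking $M=L^TD_vL$ shows that
\[
\Cov(s)=2d\,H\circ H+2N\,(2H+R)\circ R .
\]
The Schur product theorem gives the upper bound, since $H\preceq I$ and $2H+R\preceq2I$. The diagonal entries give the lower bound, since $\gamma\le1$.

Finally, $s_i$ has the law of $R_{ii}\chi_N^2+2(R_{ii}H_{ii}\chi^2_N)^{1/2}\xi_1+H_{ii}|\xi|^2$, with $\xi\sim\mathrm N_d(0,I)$. The middle term is at most $d\phi_i(\chi_N^2/N)^{1/2}|\xi_1|/\sqrt d$ in absolute value. So (c) follows from normal and chi-square tail bounds.
\end{proof}

Thus, when $d$ is large, a step of $K$ is a small random perturbation of the reweighting map $u\mapsto u/\tau$, uniformly over the state space. The next result gives one side of each limit in Theorem~\ref{thm:main} without any model for the data.

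\begin{proposition}
\label{prop:all}
Suppose that $\nu+d>2$ and $n\nu>2$, and let $\kappa=(n\nu-2)/(n\nu+nd-2)$. Then $I-\Kda\succeq\kappa(I-\Pi)$, and
\[
\kappa(1-\rpx)\le1-\rda\le\frac{\nu}{\nu+d-2},\qquad
1-\rpx\le\frac n{n-1}\cdot\frac{\nu+d(1-\gamma)}{\nu+d-2}.
\]
\end{proposition}

\begin{proof}
\textbf{Part I: Comparison.} Fix $u$, and consider the Gibbs sampler for $(\theta,V)$ given $u$. By Lemma~\ref{lem:noise}(a), its $V$-chain is
\[
1/V'=(n\nu+\chi^2_{nd}/V)\big/\chi^2_{n(\nu+d)},
\]
with independent chi-square variables. This is an affine recursion for $1/V$ with mean slope $1-\kappa$, and $\E(1/V)<\infty$. So each bounded Lipschitz function of $1/V$ has lag-$m$ autocovariance $O((1-\kappa)^m)$. These functions are dense in $L^2$, and the spectral theorem shows that the chain has norm at most $1-\kappa$ \citep[this argument is standard; see][]{HSV14}. Hence the squared maximal correlation of $\theta$ and $V$, given $u$, is at most $1-\kappa$. For square integrable $f(z)$ and $g(\theta)$, it follows that
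\[
\E\Var(f\,|\,\theta)\ge\E\Var(f\,|\,\theta,u)\ge\kappa\E\Var(f\,|\,u),\qquad
\E\Var(g\,|\,z)\ge\kappa\E\Var(g\,|\,u).
\]
The first statement is the operator inequality. The second gives $1-\rda\ge\kappa(1-\rpx)$.

\textbf{Part II: Test functions.} For either latent chain, $(1-\rho)\Var f\le\E\Var(f\,|\,\theta)$. We may assume $\rho<1$, and then truncation shows that $f\in L^2$ whenever the right side is finite. Under $\pi$, the variables $\omega_i=z_i(\nu+r_i)$ are iid $\chi^2_{\nu+d}$ and independent of $\theta$. Recall that $2/a\le\Var\log\chi^2_a\le2/(a-2)$ for $a>2$.

For DA, take $f=\overline{\log z}=\log V+\overline{\log u}$. Then $\Var f\ge2/(n\nu)$ and $\Var(f\,|\,\theta)\le2/\{n(\nu+d-2)\}$, which gives the bound.

For Haar PX-DA, take $f_i=\log z_i-\overline{\log z}$, which are functions of $u$. We have
\[
\sum_i\Var(f_i\,|\,\theta)\le\frac{2(n-1)}{\nu+d-2},\qquad \sum_i\Cov(f_i,\omega_i)=2(n-1),
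\]
because $\Cov(\log\omega_i,\omega_i)=2$. Given $u$, the two terms of $\omega_i=\nu Vu_i+s_i$ are independent. Lemma~\ref{lem:noise}(b) and $\bar\phi=1$ therefore give $\sum_i\Var(\omega_i\,|\,u)\ge2nd\gamma$. Hence $\sum_i\Var\E(\omega_i\,|\,u)\le2n(\nu+d-d\gamma)$. By the Cauchy--Schwarz inequality,
\[
\sum_i\Var f_i\ge\frac{2(n-1)^2}{n(\nu+d-d\gamma)},
\]
and the last bound follows.
\end{proof}

\section{A localization and drift analysis of $K$}
\label{sec:drift}

For a self-adjoint operator $Q$ on $L^2(\pi)$ and a set $\cA$, write $\|Q\|_\cA=\|1_\cA Q1_\cA\|$, where $1_\cA$ acts by multiplication. The following lemma holds on any state space.

\begin{lemma}
\label{lem:local}
\begin{enumerate}
\item[(a)] If $Q\succeq0$, then $\|Q\|_\cA$ is monotone and finitely subadditive in $\cA$, and $\|Q\|_\cA^m\le\|Q^m\|_\cA$ for $m\ge1$.
\item[(b)] Let $Q$ be a reversible Markov kernel and let $U$ be a real function. If a step from any point of $\cA$ strictly decreases $U$ with probability at least $1-a$, then $\|Q\|_\cA\le2\sqrt a$.
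\item[(c)] If $Q_1$ and $Q_2$ are reversible Markov kernels, then $\|Q_1-Q_2\|_\cA\le2\sup_{u\in\cA}\|Q_1(u,\cdot)-Q_2(u,\cdot)\|_\TV$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims in (a) follow from $\|Q\|_\cA=\|Q^{1/2}1_\cA Q^{1/2}\|$. The third is Jensen's inequality, $\langle f,Qf\rangle^m\le\langle f,Q^mf\rangle$, for unit vectors $f$ supported on $\cA$.

For (b), let $(u,u')$ be a stationary step and let $f$ be supported on $\cA$. The pair is exchangeable, so
\[
|\langle f,Qf\rangle|\le2\E\big[|f(u)f(u')|\,;\,U(u')\ge U(u)\big]\le2\sqrt a\,\|f\|^2
\]
by the Cauchy--Schwarz inequality. Part (c) is the Schur test for a symmetric signed kernel.
\end{proof}

From now on we assume $(A1)$ and $(A2)$, and $n$ is sufficiently large. The positive constants $c$ and $C$ may change from line to line. Unless we say otherwise, they depend only on $\nu$, the law of $z_1^*$, and $\limsup d/n$. Define
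\[
\epsilon=(n\ell/d)^{1/2}\log n,\qquad k_n=\big\lceil d\,(\epsilon/\log n)^{1/2}\big\rceil .
\]
Since $n\ell\ge p\ge1$, assumption $(A2)$ gives
\begin{equation}
\label{eq:eps}
\epsilon\log n\to0,\qquad d\epsilon^2\ge\log^2n,\qquad \ell\log^2n\le\epsilon^2\gamma,\qquad p\log^2n\le\epsilon^2d .
\end{equation}
Also $\gamma=d/n+o(1)$, $\epsilon d=o(k_n)$ and $k_n\log n=o(d)$. By Lemma~\ref{lem:noise}(c), a step fails to be $\epsilon$-quiet with probability at most $b_n=Cne^{-c\log^2n}$.

Let $H^*,P^*,R^*$ be the projections at $z=z^*$, and let $L_*$ be an adapted basis there. Put
\[
\Psi=R^*-\gamma(I-H^*),\qquad J=\frac{P^*\circ P^*}{\gamma},\qquad J_0=\frac{\one\one^T}{n},\qquad \alpha=\frac{(1-\gamma)^2}2 .
\]
Thus $P^*=\gamma I+(1-\gamma)H^*+\Psi$. The next lemma is proved in the Appendix.

\begin{lemma}
\label{lem:data}
The following statements hold with probability tending to one.
\begin{enumerate}
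\item[(a)] $\max z^*\le C\log n$, $\overline{z^*}\ge c$, $|z^*|^2\le Cn$ and $X^TD_{z^*}X\succeq cX^TX$. Consequently $H^*_{ii}\le C\ell z_i^*\le\epsilon^2\gamma$.
\item[(b)] Every principal submatrix $\Psi_{TT}$ with $|T|\le k_n$ has norm at most $C\gamma(|T|\log n/d)^{1/2}$. Consequently $P^*_{ii}/\gamma$, which is the $i$th row sum of $J$, is $1+O(\epsilon)$.
\item[(c)] $\|J-\gamma I-(1-\gamma)J_0\|\le C\sqrt\epsilon$, and, for every vector $v\ge0$,
\[
\max J^2v\le\alpha\bar v+(1-\alpha+C\epsilon)\max v .
\]
\end{enumerate}
\end{lemma}

Fix data for which these statements hold and the posterior is proper. All the estimates below are uniform over such data. We compare a weight vector $z$ with the true weights through
\[
w=z/z^*,\qquad q=1/w,\qquad \osc(u)=\log\frac{\max w}{\min w},\qquad \cC_\eta=\{u:\osc(u)\le\eta\}.
\]
The matrix $P$ projects onto the column space of $D_w^{1/2}L_*$. Hence
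\begin{equation}
\label{eq:var}
\frac{P_{ii}}{w_i}=\big[L_*(L_*^TD_wL_*)^{-1}L_*^T\big]_{ii},\qquad
\frac{w_i}{P_{ii}}=\min\Big\{\sum_jw_jf_j^2:\ P^*f=f,\ f_i=1\Big\}.
\end{equation}
In particular, $P^*_{ii}\min q\le P_{ii}/w_i\le P^*_{ii}\max q$. The same statements hold for $H$ and $H^*$, with $H_{ii}=0$ if $H^*_{ii}=0$.

The point of the next two inequalities is that one matrix, $J$, controls both the weights and their reciprocals. First, $(L_*^TD_wL_*)^{-1}\preceq L_*^TD_qL_*$, so $q_iP_{ii}\le\gamma(Jq)_i$. Also $\phi_i\le P_{ii}/\gamma$ and $q_iu_i=z_i^*/\bar z\le C\log n\,\max q$. Therefore, at every state,
\begin{equation}
\label{eq:q}
q_i\tau_i\le q_iP_{ii}/\gamma+\epsilon\max q\le(Jq)_i+\epsilon\max q .
\end{equation}
Second, taking $f=P^*e_i/P^*_{ii}$ in \eqref{eq:var} gives $w_i/P_{ii}\le(1+C\epsilon)(Jw)_i/\gamma$. Call a state \emph{regular} if
\[
NH_{ii}\le\nu u_i+\epsilon NP_{ii}\quad\text{for all }i .
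\]
At a regular state, $(\nu+d)\tau_i\ge(1-\epsilon)NP_{ii}$, and so
\begin{equation}
\label{eq:w}
w_i/\tau_i\le(1+C\epsilon)(Jw)_i .
\end{equation}
We always have $H_{ii}/P_{ii}\le C\ell z_i^*(Jw)_i\max q/\gamma$. By \eqref{eq:eps}, for any fixed $C_1$ and large $n$, a state is regular whenever
\begin{equation}
\label{eq:reg}
\max_i z_i^*(Jw)_i\cdot\max q\le C_1\log^3n .
\end{equation}
In particular, every state with $\osc(u)\le1$ is regular.

\begin{proposition}
\label{prop:drift}
Suppose that $u\to u'\to u''$ are $\epsilon$-quiet steps of $K$ and that $u$ is regular. Then $\osc(u')\le\osc(u)+C\epsilon$. If $u'$ is also regular, then
\[
\osc(u'')\le\osc(u)-\alpha\big(1-e^{-\osc(u)}\big)+C\epsilon .
\]
Consequently, for fixed $\eta\in(0,1/2]$, a chain started in $\cC_\eta$ stays in $\cC_{2\eta}$, and is in $\cC_\eta$ at even times, for as long as its steps are $\epsilon$-quiet.
\end{proposition}

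\begin{proof}
Up to a common factor, a quiet step sends $w_i$ to $w_i'=(1+O(\epsilon))w_i/\tau_i$. The first claim follows from \eqref{eq:q} and \eqref{eq:w}. For the second, scale so that $\min w=1$, and let $M=\max w$. Applying \eqref{eq:q} and \eqref{eq:w} twice, and then Lemma~\ref{lem:data}(c), gives
\[
\max w''\le(1+C\epsilon)M\{1-\alpha(1-\bar w/M)\},\qquad
\max q''\le(1+C\epsilon)\{1-\alpha(1-\bar q)\}.
\]
On $[1,M]$ we have $x/M+1/x\le1+1/M$. Hence $(1-\bar w/M)+(1-\bar q)\ge1-1/M$. Multiply the two bounds and take logarithms. The last claim follows because $x-\alpha(1-e^{-x})$ is increasing and $\epsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix a small $\eta>0$. Let $\delta=C_0(\log n/d)^{1/2}$, where $C_0$ is so large that a step fails to be $\delta$-quiet with probability at most $n^{-6}$. Note that $\delta=o(\epsilon)$. The set of approximate fixed points of the reweighting map is
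\[
\cF=\{u:\ |\tau_i-1|\le7\delta\text{ for all }i\}.
\]
We treat the three regions $\cF^c$, $\cF\setminus\cC_\eta$ and $\cC_\eta$ in turn.

\subsection{Case I: States that are not approximate fixed points}

\begin{lemma}
\label{lem:I}
$\|K\|_{\cF^c}\le2/n$.
\end{lemma}

\begin{proof}
Since $\bar\tau=1$, the sets $\cA_{ij}=\{u:\log(\tau_i/\tau_j)>6\delta\}$ cover $\cF^c$. By \eqref{eq:step}, a $\delta$-quiet step from $\cA_{ij}$ strictly decreases $u_i/u_j$. Lemma~\ref{lem:local}(b) gives $\|K\|_{\cA_{ij}}\le2n^{-3}$. Now sum over $i$ and $j$, using Lemma~\ref{lem:local}(a).
\end{proof}

\subsection{Case II: Approximate fixed points far from the true weights}

Such states can arise when a few observations have so much weight that the regression nearly interpolates them. We first show that they arise in no other way. In this subsection, constants may depend on $\eta$.

\begin{lemma}
\label{lem:structure}
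Let $u\in\cF$, scale $z$ so that $\min w=1$, and let $\cH=\{i:w_i>e^\eta\}$. Then every $i\in\cH$ satisfies $H_{ii}\ge1/2$ and $\phi_i-1\ge c/(\ell z_i)$.
\end{lemma}

\begin{proof}
On $\cF$ we have $\phi_i\le(1+\nu/d)\tau_i\le1+C\delta$ for all $i$. Let $\eta'>0$ be a constant that is sufficiently small in terms of $\eta$.

\textbf{Part I: Most weights are nearly correct.} Since $\max q=1$, inequality \eqref{eq:q} gives $q\le Jq+C\epsilon\one$, and hence $q\le J^2q+C\epsilon\one$. Lemma~\ref{lem:data}(c) now gives $1\le\alpha\bar q+1-\alpha+C\epsilon$, so $\bar q\ge1-C\epsilon$. Define
\[
\Gamma=P^*-L_*(L_*^TD_wL_*)^{-1}L_*^T .
\]
Then $0\preceq\Gamma\preceq P^*$ and $\Gamma_{ii}=P^*_{ii}-q_iP_{ii}$. The first inequality in \eqref{eq:q} shows that $q_iP_{ii}\ge\gamma(q_i-2\epsilon)$. Thus
\[
\tr\Gamma\le p+d-n\gamma(1-C\epsilon)\le C\epsilon d .
\]
Let $T=\{i:\Gamma_{ii}>\eta'\gamma\}$. Because $\Gamma=P^*\Gamma P^*$, we have $\Gamma_{ii}\le2(R^*\Gamma R^*)_{ii}+2H_{ii}^*$. For any $T'\subseteq T$ with $|T'|\le k_n$, Lemma~\ref{lem:data}(b) gives $\|R^*_{T'T'}\|\le2\gamma$, and so
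\[
\tfrac14\eta'\gamma\,|T'|\le\sum_{i\in T'}(R^*\Gamma R^*)_{ii}\le\|R^*_{T'T'}\|\tr\Gamma\le C\gamma\epsilon d .
\]
As $\epsilon d=o(k_n)$, this forces $|T|<k_n$. For $i\notin T$, we have $q_iR_{ii}\ge P^*_{ii}-\eta'\gamma-H^*_{ii}\ge(1-2\eta')\gamma$. Hence $(1-2\eta')w_i\le\phi_i\le1+C\delta$. It follows that $w_i\le1+3\eta'$ for $i\notin T$, and that $\cH\subseteq T$.

\textbf{Part II: The remaining weights.} Fix $i\in\cH$. Lemma~\ref{lem:data}(b) gives $P^*_{TT}\succeq(1-o(1))\gamma I$. The vector $f=P^*_{\cdot T}(P^*_{TT})^{-1}e_i$ lies in the range of $P^*$, equals one at $i$, and vanishes on the rest of $T$. Its squared norm is $[(P^*_{TT})^{-1}]_{ii}\le(1+\eta')/\gamma$. By \eqref{eq:var},
\[
\frac{w_i}{P_{ii}}\le w_i+(1+3\eta')\Big(\frac{1+\eta'}{\gamma}-1\Big)\le w_i+b,
\qquad\text{where } b=\frac{e^{\eta/2}(1-\gamma)}{\gamma}.
\]
Since $w\ge\one$, the version of \eqref{eq:var} for $H$ gives $w_i/H_{ii}\ge w_i-1+1/H^*_{ii}\ge w_i+a$, where $a=c/(\ell z_i^*)$. Note that $b/a\le C\epsilon^2$. Therefore
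\begin{align*}
\gamma(\phi_i-1)&=(1-\gamma)(1-H_{ii})-(1-P_{ii})\\
&\ge\frac{(1-\gamma)a}{w_i+a}-\frac b{w_i+b}
=\frac a{w_i+a}\cdot\frac{(1-\gamma)(w_i-e^{\eta/2})-w_ib/a}{w_i+b}.
\end{align*}
As $w_i>e^\eta$, the last numerator is at least $cw_i$, while $\gamma(w_i+b)\le2w_i$. Thus $\phi_i-1\ge ca/(w_i+a)$. But $\phi_i-1\le C\delta\to0$, so $w_i\ge a$, and $\phi_i-1\ge c/(\ell z_i)$ follows. Moreover, $1-P_{ii}\le b/a\to0$. The first line of the display then shows that $1-H_{ii}\to0$.
\end{proof}

At these states, the drift of each single weight may be smaller than its noise. The drift becomes detectable when the weights are considered together.

\begin{lemma}
\label{lem:II}
$\|K\|_{\cF\setminus\cC_\eta}\to0$.
\end{lemma}

\begin{proof}
Let $u\in\cF\setminus\cC_\eta$, and use the notation of Lemma~\ref{lem:structure}. The set $\cH$ is nonempty, and $|\cH|\le2p$ because $\tr H=p$. We use the identity
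\begin{equation}
\label{eq:tau}
(\nu+d)(\tau_i-1)=\nu(u_i-1)+d(\phi_i-1).
\end{equation}
For $i\in\cH$, we have $c/(\ell z_i)\le\phi_i-1\le C\delta$. So $z_i\ge c/(\ell\delta)$, and \eqref{eq:tau} gives $u_i\le Cd\delta$. Hence $\bar z=z_i/u_i\ge c/(\ell\log n)\to\infty$. For $j\notin\cH$, we have $u_j\le e^\eta z_j^*/\bar z$, so these weights sum to at most $Cn/\bar z=o(n)$. It follows that $\sum_{i\in\cH}u_i\ge n/2$, and therefore
\begin{equation}
\label{eq:big}
|\cH|\ge\frac{cn}{d\delta},\qquad |u|^2\ge\frac{n^2}{8p}.
\end{equation}
For $j\notin\cH$, identity \eqref{eq:tau} and $u_j\le C\log n$ give $\phi_j-1\ge-C\delta$. Thus
\[
\sum_iu_i(\phi_i-1)\ge\frac{c|\cH|}{\ell\bar z}-\frac{Cn\delta}{\bar z}
\ge\frac{n\delta}{\bar z}\Big(\frac{c}{\ell\log n}-C\Big)\ge0 .
\]
Using \eqref{eq:tau} once more, we obtain
\begin{equation}
\label{eq:gain}
\sum_iu_i(\tau_i-1)\ge\frac{\nu(|u|^2-n)}{\nu+d}\ge\frac{c|u|^2}d .
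\end{equation}

Now take $U(u)=-\overline{\log u}$, and let $\Delta_i=(\chi_i-\nu Vu_i-s_i)/(\nu+d)$. In a $\delta$-quiet step from $\cF$, we have $\Delta_i=O(\delta)$, and the multiplier in \eqref{eq:step} is $1+\Delta_i+O(\delta^2)$. Hence
\[
n\{U(u')-U(u)\}\le\sum_i(u_i-1)\Delta_i+Cn\delta^2 .
\]
By \eqref{eq:gain} and $\bar\tau=1$, the sum has mean at most $-c|u|^2/d$. By Lemma~\ref{lem:noise}(b) and the independence of $\chi$, $s$ and $V$, its variance is at most $C|u|^2/d+C|u|^4/(nd^2)$. Also $n\delta^2=o(|u|^2/d)$, by \eqref{eq:big} and $p\log n=o(n)$. Chebyshev's inequality gives
\[
\Pr\{U(u')\ge U(u)\}\le\frac{Cd}{|u|^2}+\frac Cn+n^{-6}\le\frac{Cp}n .
\]
The result follows from Lemma~\ref{lem:local}(b).
\end{proof}

Lemmas~\ref{lem:I} and~\ref{lem:II} together show that
\begin{equation}
\label{eq:escape}
\|K\|_{\cC_\eta^c}\to0\qquad\text{for every fixed small }\eta>0 .
\end{equation}

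\subsection{Case III: States near the true weights}

Here the constants do not depend on $\eta$, although the threshold for $n$ does. Define
\[
\dist(u,\tilde u)=\min_{a\in\mathbb R}|\log u-\log\tilde u-a\one| .
\]

\begin{lemma}
\label{lem:couple}
Steps of $K$ from $u,\tilde u\in\cC_{2\eta}$ can be coupled, using the same $V$, $\Upsilon$ and $\chi$, so that
\[
\E\big[\dist(u',\tilde u')\,;\,\cG\big]\le(\gamma+C\eta)\dist(u,\tilde u).
\]
Here $\cG$ is the event that $V$ and all the $s_i$ and $\tilde s_i$ lie between $1-\epsilon$ and $1+\epsilon$ times their means.
\end{lemma}

\begin{proof}
Use the coordinates $t=\log z$, in which $\cC_{2\eta}$ is convex. Choose representatives $t,\tilde t$ such that $h=|t-\tilde t|$ equals $\dist(u,\tilde u)$. On $\cC_{2\eta}$, we have $P_{ii}=\gamma(1+O(\eta))$, $H_{ii}\le C\epsilon^2\gamma$ and $u_i\le C\log n$. So $\phi_i$ and $\tau_i$ are $1+O(\eta)$.

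\textbf{Part I: The reweighting map.} The derivative of $P$ in direction $v$ is
\begin{equation}
\label{eq:dP}
\tfrac12\{(I-P)D_vP+PD_v(I-P)\},
\end{equation}
and likewise for $H$. Hence the Jacobian matrices of $\phi$ and $u$ with respect to $t$ are
\[
D_\phi-\gamma^{-1}P\circ P+\gamma^{-1}(1-\gamma)H\circ H\qquad\text{and}\qquad D_u-uu^T/n .
\]
The second has norm at most $C\log n$, and $\|H\circ H\|\le\max_iH_{ii}$. To compare $P\circ P$ with $\gamma J$, write
\[
v^T(P\circ P)v=\sum_iP_{ii}v_i^2-\|(I-P)D_vP\|_F^2 .
\]
Let the columns of $L_\perp$ be an orthonormal basis of the kernel of $P^*$. The kernel of $P$ is spanned by $D_q^{1/2}L_\perp$, so
\[
\|(I-P)D_vP\|_F=\big\|(L_\perp^TD_qL_\perp)^{-1/2}\,L_\perp^TD_vL_*\,(L_*^TD_wL_*)^{-1/2}\big\|_F .
\]
Thus each of the two terms in $v^T(P\circ P)v$ is within a factor $e^{\pm2\eta}$ of its value at $z^*$, and those values are at most $2\gamma|v|^2$. It follows that $\|\gamma^{-1}P\circ P-J\|\le C\eta$.

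The Jacobian of $t\mapsto t-\log\tau$ is therefore within $C\eta$ of $J$ in operator norm. By Lemma~\ref{lem:data}(c), it is within $C\eta$ of $\gamma I+(1-\gamma)J_0$. Integrating along the segment from $t$ to $\tilde t$, and discarding multiples of $\one$, gives
\[
\dist(u/\tau,\tilde u/\tilde\tau)\le(\gamma+C\eta)h,\qquad |\tau-\tilde\tau|\le Ch .
\]

\textbf{Part II: The noise.} By \eqref{eq:dP}, both $\|H-\tilde H\|_F$ and $\|R-\tilde R\|_F$ are at most $2h$. Two subspaces of equal dimension have orthonormal bases, given by their principal vectors, whose Frobenius distance is at most that between their projections. So we can choose adapted bases with $\|L-\tilde L\|_F\le Ch$. Use these to generate $s$ and $\tilde s$ from the same $\Upsilon$. Since $|L_i|^2$ and $|\tilde L_i|^2$ are at most $C\gamma$, Lemma~\ref{lem:noise}(b) gives
\[
\sum_i\Var(s_i-\tilde s_i)\le2N\sum_i\|L_iL_i^T-\tilde L_i\tilde L_i^T\|_F^2\le CN\gamma h^2=Cdh^2 .
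\]
Let $g=(\nu Vu+s)/(\nu+d)-\tau$, which is centered, and define $\tilde g$ in the same way. As $|u-\tilde u|\le Ch\log n$, we obtain $\E|g-\tilde g|^2\le Ch^2/d$. On $\cG$,
\[
\big|\log(\one+g/\tau)-\log(\one+\tilde g/\tilde\tau)\big|\le C|g-\tilde g|+C\epsilon|\tau-\tilde\tau| .
\]
Finally, $\log u'=t-\log\tau-\log(\one+g/\tau)+\log\chi$, up to a multiple of $\one$. The term $\log\chi$ is common to the two chains, and the result follows because $d^{-1/2}+\epsilon\to0$.
\end{proof}

We pass to total variation by the one-shot method of \citet{RR02}. The location family generated by $\log\chi^2_{\nu+d}$ has Fisher information $(\nu+d)/2$. Bounding total variation by Hellinger distance therefore gives, for $v,\tilde v\in\mathbb R^n$,
\begin{equation}
\label{eq:shift}
\big\|\mathrm{Law}(v+\log\chi)-\mathrm{Law}(\tilde v+\log\chi)\big\|_\TV\le\sqrt{\nu+d}\;|v-\tilde v| .
\end{equation}

\begin{proposition}
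\label{prop:core}
For every $u\in\cC_\eta$ and $m\ge1$,
\[
\|K^m(u,\cdot)-\pi\|_\TV\le Cn(\gamma+C\eta)^m+Cmb_n .
\]
\end{proposition}

\begin{proof}
Start two chains at $u,\tilde u\in\cC_\eta$, so that $\dist(u,\tilde u)\le\sqrt n$. By Proposition~\ref{prop:drift}, they stay in $\cC_{2\eta}$ while their steps are $\epsilon$-quiet. Couple them by Lemma~\ref{lem:couple} during this time. Consider the event that the first $m-1$ steps of both chains are $\epsilon$-quiet and that $\cG$ occurs at step $m$. It has probability at least $1-2mb_n$, and the expectation of the distance at time $m$, restricted to this event, is at most $\sqrt n(\gamma+C\eta)^m$. Neither the event nor this distance depends on the last vector $\chi$. Conditioning on everything else and applying \eqref{eq:shift} gives
\[
\|K^m(u,\cdot)-K^m(\tilde u,\cdot)\|_\TV\le Cn(\gamma+C\eta)^m+2mb_n .
\]
It remains to bound $\pi(\cC_\eta^c)$. Since $K^2\preceq K$, \eqref{eq:escape} gives $\|K^2\|_{\cC_\eta^c}\le1/2$. Proposition~\ref{prop:drift} gives $K^2(u,\cC_\eta^c)\le2b_n$ for $u\in\cC_\eta$. By stationarity, $\pi(\cC_\eta^c)\le\frac12\pi(\cC_\eta^c)+2b_n$, so $\pi(\cC_\eta^c)\le4b_n$. Now integrate over $\tilde u\sim\pi$.
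\end{proof}

\subsection{Completion of the proof}

\textbf{The Haar PX-DA chain.} Let $K_0f=Kf-\pi(f)$. Then $0\preceq K_0\preceq K$ and $\|K_0\|=\rpx$. Fix $M>0$ and take $m=\lceil M\log n\rceil$. Lemma~\ref{lem:local}(a),(c) and Proposition~\ref{prop:core} give
\[
\|K_0\|_{\cC_\eta}\le\|K_0^m\|_{\cC_\eta}^{1/m}\le e^{1/M}(\gamma+C\eta)+o(1).
\]
By subadditivity and \eqref{eq:escape}, the same bound holds for $\|K_0\|$. Since $M$ can be arbitrarily large and $\eta$ arbitrarily small, $\rpx\le\gamma+o(1)$. Proposition~\ref{prop:all} gives $\rpx\ge\gamma-o(1)$. This proves the first limit.

\medskip\noindent\textbf{The DA chain.} We first show that the scale has little influence on the next normalized weights. Define
\[
\cD=\Pi\Kda^2\Pi-K^2=\Pi\Kda(I-\Pi)\Kda\Pi .
\]
We claim that $\|\cD\|\to0$. We have $0\preceq\cD\preceq K$, and $\cD$ annihilates constants, so $\|\cD\|\le\rpx$. This proves the claim along subsequences on which $d/n\to0$. We may therefore assume that $n/d$ is bounded.

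Both $\Pi\Kda^2\Pi$ and $K^2$ are reversible kernels for $u$. Each applies \eqref{eq:step} twice, beginning with a fresh scale. In the second step, the former uses the scale $\bar z'$ produced by the first step, and the latter uses a fresh scale $V'$. Start at $u\in\cC_\eta$, and let the two kernels share the first step and the second vector $s$. With probability $1-o(1)$, uniformly in $u$, we have
\[
|\bar z'-V'|\le C\eta,\qquad u'\in\cC_{2\eta},\qquad \min s\ge d/2 .
\]
Indeed, an $\epsilon$-quiet first step gives $z_i'=(1+O(\eta))u_i$, and $\phi_i=1+O(\eta)$ on $\cC_{2\eta}$. On this event, $|u'|\le C\sqrt n$ by Lemma~\ref{lem:data}(a), and so
\[
\big|\log(\nu\bar z'u'+s)-\log(\nu V'u'+s)\big|\le C\eta\sqrt n/d .
\]
By \eqref{eq:shift} and Lemma~\ref{lem:local}(c), $\|\cD\|_{\cC_\eta}\le C\eta\sqrt{n/d}+o(1)$. Also $\|\cD\|_{\cC_\eta^c}\le\|K\|_{\cC_\eta^c}\to0$. Subadditivity proves the claim, since $\eta$ is arbitrary.

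Choose a centered function $f(z)$ of unit norm with $\langle f,(I-\Kda)f\rangle\le1-\rda+d^{-2}$. This quantity tends to zero by Proposition~\ref{prop:all}, so $\|f-\Kda f\|\to0$. Hence
\[
\|\Pi f\|\le\|\Pi\Kda\Pi f\|+\|\Pi\Kda(I-\Pi)f\|+o(1)\le\rpx\|\Pi f\|+\|\cD\|^{1/2}+o(1).
\]
As $\rpx$ is bounded away from one, $\|\Pi f\|\to0$. The operator inequality in Proposition~\ref{prop:all} now gives $1-\rda+d^{-2}\ge\kappa(1-o(1))$, and $d\kappa\to\nu$. The upper bound $1-\rda\le\nu/(\nu+d-2)$ completes the proof of Theorem~\ref{thm:main}. \qed

\section{Mixing from a cold start}
\label{sec:mix}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
The parameter is drawn from its conditional posterior given $u$, so it suffices to treat the $u$-chain. Constants may now depend on $k$. Fix $\eta$ so small that the factor $\gamma+C\eta$ in Proposition~\ref{prop:core} is bounded away from one.

In both cases, the negative moment assumption implies that $\min z^*\ge n^{-C}$ with probability tending to one. Hence $\osc(u^{(0)})\le C\log n$. Let $m_1=2\lceil M\log n\rceil$, where $M$ is a large constant. With probability at least $1-m_1b_n$, the first $m_1$ steps are $\epsilon$-quiet. We show below that, on this event, all the states visited are regular. Proposition~\ref{prop:drift} then shows that every two steps reduce the oscillation by a fixed positive amount until the chain reaches $\cC_\eta$. So $u^{(m_1)}\in\cC_\eta$ if $M$ is large enough. By Proposition~\ref{prop:core}, a further $C\log n$ steps bring the total variation distance below $n^{-k}$, and this distance cannot increase afterwards.

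In case (b), $H_{ii}=u_i/n$. Since $\nu\ge1$, every state is regular.

In case (a), $w^{(0)}=1/z^*$. Thus $\max q^{(0)}\le C\log n$, and $\overline{w^{(0)}}\le C$ with probability tending to one. For $v\ge0$, let $\|v\|_*=\max_iz_i^*v_i$. By Lemma~\ref{lem:data}(b), $J_{ii}\le\gamma+C\epsilon$, and
\[
J_{ij}\le2(H^*_{ij})^2/\gamma+C(\log n)/n\qquad\text{for }j\ne i .
\]
With $\Omega_*=(X^TD_{z^*}X)^{-1}$, Lemma~\ref{lem:data}(a) and \eqref{eq:eps} give
\[
z_i^*\sum_j(H^*_{ij})^2v_j\le\|v\|_*\,(z_i^*)^2\,x_i^T\Omega_*X^TX\Omega_*x_i\le C\ell\log^2n\,\|v\|_*\le C\epsilon^2\gamma\|v\|_* .
\]
Therefore
\[
\|Jv\|_*\le(\gamma+C\epsilon)\|v\|_*+C\bar v\log^2n,\qquad \overline{Jv}\le(1+C\epsilon)\bar v .
\]
Since $\|w^{(0)}\|_*=1$ and $m_1\epsilon\to0$, we conclude that $\|J^jw^{(0)}\|_*\le C\log^2n$ for all $j\le m_1+1$.

Now scale the iterates as in the proof of Proposition~\ref{prop:drift}, and suppose that all states before time $j\le m_1$ are regular. Inequalities \eqref{eq:w} and \eqref{eq:q} give
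\[
w^{(j)}\le(1+C\epsilon)^jJ^jw^{(0)}\le2J^jw^{(0)},\qquad \max q^{(j)}\le2\max q^{(0)}\le C\log n .
\]
Thus \eqref{eq:reg} holds at time $j$, and this state is regular too. Induction completes the proof.
\end{proof}

\section*{Appendix: Proof of Lemma~\ref{lem:data}}

\textbf{Part (a).} The first three claims follow from the exponential moment and the law of large numbers. Choose $a>0$ with $\Pr(z_1^*\ge a)\ge1/2$. The independent matrices
\[
1\{z_i^*\ge a\}\,(X^TX)^{-1/2}x_ix_i^T(X^TX)^{-1/2}
\]
are positive semidefinite and have norm at most $\ell$, and their sum has mean at least $I/2$. By the matrix Chernoff inequality \citep[Theorem 1.1]{Tropp12}, the sum is at least $I/4$ except with probability $pe^{-1/(16\ell)}\to0$. This gives the fourth claim, and the bound on $H^*_{ii}$ follows from \eqref{eq:eps}. We now condition on a vector $z^*$ with these properties.

\medskip\noindent\textbf{Part (b).} The columns of $D_{z^*}^{1/2}\Lambda$ span the same space as those of $(D_{z^*}^{1/2}X:G)$, where $G$ has rows $G_i^T$. So $R^*$ is a uniformly distributed projection of rank $d$ within the $N$-dimensional range of $M=I-H^*$. For a fixed unit vector $v$ and $x\in(0,1]$, the Johnson--Lindenstrauss tail bound \citep{DG03} gives
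\[
\Pr\big(|v^T\Psi v|>x\gamma\big)=\Pr\big(\big||R^*v|^2-\gamma|Mv|^2\big|>x\gamma\big)\le2e^{-cdx^2}.
\]
For each support of size $j\le k_n$, take a $1/4$-net of the unit sphere with at most $9^j$ points. A union bound with $x=C(j\log n/d)^{1/2}$ proves (b).

\medskip\noindent\textbf{Part (c).} Let $\|\cdot\|_\infty$ denote the largest absolute row sum of a matrix, and put $\Theta=\Psi\circ\Psi/\gamma$. The $i$th rows of $P^*$ and $\gamma I+\Psi$ have norm $O(\sqrt\gamma)$, and their difference has norm at most $(H^*_{ii})^{1/2}\le\epsilon\sqrt\gamma$. Also $\Psi_{ii}=O(\epsilon\gamma)$. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:JT}
\|J-\gamma I-\Theta\|_\infty\le C\epsilon .
\end{equation}
So the row sums of $\Theta$ are $1-\gamma+O(\epsilon)$. By (b), its entries lie in $[0,C(\log n)/n]$.

Let $\Theta_0=\Theta-(1-\gamma)J_0$. We claim that, with probability tending to one,
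\begin{equation}
\label{eq:cut}
\max_{a,b\in\{-1,1\}^n}|a^T\Theta_0b|\le C\big(p+n/\sqrt d\big).
\end{equation}
On the range of $M$, the matrix $\Psi$ is traceless and its law is orthogonally invariant. Also $\|\Psi\|_F^2=d(1-\gamma)$. These facts determine its second moments:
\[
\E\Psi_{ij}^2=\frac{d(1-\gamma)}{N^2+N-2}\,\big\{M_{ii}M_{jj}+(1-2/N)M_{ij}^2\big\}.
\]
Since $\sum_{i,j}(1-M_{ii}M_{jj})\le2np$ and $\sum_{i,j}M_{ij}^2=N$, we get $\sum_{i,j}|\E(\Theta_0)_{ij}|\le Cp$.

Next, represent $\Psi$ as a fixed matrix conjugated by a Haar distributed element of $SO(N)$. For sign vectors $a$ and $b$, the quantity $\gamma\,a^T\Theta b=\tr(D_a\Psi D_b\Psi)$ is a $C\sqrt d$-Lipschitz function of this element in the Frobenius norm. A $1$-Lipschitz function on $SO(N)$ deviates from its mean by more than $x$ with probability at most $2e^{-cNx^2}$ \citep[Theorem 5.17]{Meckes19}. A union bound over the $4^n$ pairs shows that, with probability tending to one, every $a^T\Theta b$ is within $C\sqrt d/\gamma\le Cn/\sqrt d$ of its mean. This proves \eqref{eq:cut}.

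Combining \eqref{eq:cut} with the bound on the entries of $\Theta$, and using \eqref{eq:eps}, gives
\[
\|\Theta\Theta_0\|_\infty+\|\Theta_0^2\|_\infty\le\frac{C\log n}{n}\Big(p+\frac n{\sqrt d}\Big)\le C\epsilon .
\]
The operator norm of a symmetric matrix is at most its largest absolute row sum. So $\|\Theta_0\|\le C\sqrt\epsilon$, and \eqref{eq:JT} gives the first claim in (c). Moreover, $\Theta^2=(1-\gamma)\Theta J_0+\Theta\Theta_0$, and hence
\[
\big\|J^2-(\gamma^2I+2\gamma\Theta)-(1-\gamma)^2J_0\big\|_\infty\le C\epsilon .
\]
The matrix $\gamma^2I+2\gamma\Theta$ has nonnegative entries and row sums $1-2\alpha+O(\epsilon)$. This proves the second claim in (c) with $2\alpha$ in place of $\alpha$, and the stated form follows from $\bar v\le\max v$. \qed

\end{document}
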